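\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Quadratic symmetric stresses on refined meshes]{Quadratic symmetric stresses for the linear elasticity problem on locally refined meshes in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper proves that conforming symmetric $P_k$ stresses and discontinuous $P_{k-1}$ displacements form a stable mixed element for every $k\geqslant2$, in every dimension, on shape-regular meshes obtained from an arbitrary initial mesh by inserting points, once each initial face contains a vertex in its interior. This covers adaptive newest vertex bisection with any grading. The inf-sup condition holds in mesh-dependent norms. Hence the stress is quasi-optimal in $L^2$, converges with order $k+1$ and does not lock. The proof replaces fixed macro-elements by a summation over the refinement tree and a discrete Hardy inequality. For uniform red refinement the same stability holds for $k\geqslant3$ and fails for $k=2$.
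\end{abstract}
\maketitle

\section{Introduction}

Mixed methods based on the Hellinger-Reissner principle need stresses that are both symmetric and $H(\dv)$-conforming, and on simplicial meshes this has required high polynomial degrees. The first polynomial elements were given in \cite{AW} in 2D and in \cite{AC,AAW} in 3D. The Hu-Zhang elements \cite{HZ15,Hu15} pair $P_k$ stresses with discontinuous $P_{k-1}$ displacements for $k\geqslant d+1$ in dimension $d$. The reduced elements of \cite{HZ16,HZZZ} still contain face bubbles of degree $d+1$. Hu, Ma and Sun \cite{HMS23} reached $k=3$ in 3D under conditions on the dihedral angles. Their conditions exclude every non-singular interior edge shared by four tetrahedra, and bisection typically creates such edges.

Lower degrees are known on meshes made of macro-elements. Examples are the Alfeld split \cite{JM,CGGH,GGL,CH25,GH}, the Worsey-Farin split \cite{GGGN} and the special grids of \cite{GWX}. The closest work is \cite{HMS24}. It treats $k=2$ in 2D and $k=3$ in 3D on meshes that have been bisected uniformly twice, and $k=2$ in 3D on a macro-element of twelve tetrahedra, the last by a computer-assisted argument. A split multiplies the number of elements and has to be redone after each local refinement, which in general destroys the nestedness of the spaces. Another way to lower the degree is to use continuous displacements \cite{HLTZ}, at the price of elementwise equilibrium.

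This paper shows that on refined meshes neither a split nor a degree growing with $d$ is needed. The stress space is the full $H(\dv)$-conforming space of symmetric piecewise $P_k$ tensors, without continuity at vertices. The main result, Theorem \ref{thm:main}, states that this space and the discontinuous $P_{k-1}$ space are uniformly stable for all $k\geqslant2$ and all $d\geqslant2$ on shape-regular meshes obtained by successive point insertions, in particular by bisection. The initial mesh is arbitrary, and so is the grading. The only further requirement is that each initial face has received an interior vertex. The theorem also shows that stability on the initial mesh is inherited by all such refinements. Stability holds in the mesh-dependent norms used, for instance, in \cite{LS}. It gives quasi-optimal stresses in $L^2$, uniformly in the incompressible limit and with traction boundary conditions. In 3D, third order accuracy of the stress is thus obtained on adaptive meshes with $60$ local shape functions, compared with $120$ for $k=3$ and $210$ for $k=4$.

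The analysis starts from a single subdivision of a simplex. Quadratic tensors with vanishing traction on its boundary detect all relative motions of the pieces. This step uses the element bubbles of \cite{Hu15} and tangential face bubbles as in \cite{CH22,HZZZ}. It also extends the bubbles at a bisected edge from \cite{HM,HMS24} to any inserted point. A geometric series over the refinement tree then gives a Korn inequality on every simplex of the tree, however many elements it contains.

The main difficulty lies in the jumps between different branches of the tree. A face with an interior vertex carries enough quadratic tensors to control its jump. Under strong grading, however, there can be long chains of nested faces without such a vertex, so that no patch of bounded size suffices. The key observation is that these chains can only concentrate near sets of codimension three. The accumulated errors are therefore summable, by a discrete version of Hardy's inequality for small singular sets \cite{KZ} and the maximal theorem \cite{Stein}.

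Some mesh condition is unavoidable for $k=2$. Theorem \ref{thm:red} shows that this form of stability fails on Freudenthal meshes in every dimension. In 2D this corresponds to the loss of approximation order of $C^1$ quartic splines on the three-direction mesh \cite{dBJ}.

Section 2 fixes the notation and the mesh conditions and analyzes one subdivision. Section 3 proves the inf-sup condition, the error estimates and the negative result. Section 4 lists the questions left open.

\section{Preliminaries and notation}

This section states the problem, describes the admissible meshes and proves the local result on which the analysis rests.

\subsection{Mixed formulation}
Let $\Omega\subset\R^d$, $d\geqslant2$, be a bounded connected Lipschitz polytope. Its boundary consists of a part $\Gamma_D$ of positive measure and a possibly empty part $\Gamma_N$. Let $\Sym$ be the space of symmetric $d\times d$ matrices and $\eps$ the symmetric gradient. Let $H^1_D$ be the space of $H^1$ vector fields vanishing on $\Gamma_D$, and set
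\[
\Sigma=\{\tau\in H(\dv,\Omega;\Sym):\ (\dv\tau,w)=-(\tau,\eps(w))\ \ \forall w\in H^1_D\},\qquad V=L^2(\Omega;\R^d).
\]
Thus $\tau n=0$ on $\Gamma_N$ for $\tau\in\Sigma$. For $f\in V$, the stress $\sigma\in\Sigma$ and the displacement $u\in V$ solve
\begin{equation}\label{eq:problem}
(A\sigma,\tau)+(\dv\tau,u)=0,\qquad(\dv\sigma,v)=(f,v)\qquad\forall(\tau,v)\in\Sigma\times V.
\end{equation}
The compliance tensor $A$ is symmetric, bounded and uniformly positive definite. The main example is the isotropic tensor
\begin{equation}\label{eq:iso}
A\tau=\frac1{2\mu_L}\Big(\tau-\frac{\lambda_L}{2\mu_L+d\lambda_L}(\tr\tau)I\Big)
\end{equation}
with Lam\'e constants $\mu_L>0$ and $\lambda_L\geqslant0$.

The norm and seminorm of $H^r(\omega)$ are written $\norm{\cdot}_{r,\omega}$ and $|\cdot|_{r,\omega}$, and $\omega=\Omega$ is omitted. The space of rigid motions $x\mapsto c+Wx$, with $W$ skew, is denoted by $RM$. Two elementary facts are used repeatedly. A rigid motion that vanishes on a hyperplane is zero. Its component along a vector $t$ is constant on lines parallel to $t$.

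\subsection{Some notation and mesh conditions}
A \emph{face} is a subsimplex of dimension $d-1$. The diameter of a simplex $K$ is $h_K$, its measure is $|K|$, and $\lambda_x$ is the piecewise linear nodal function of a vertex $x$. Let $\T_0$ be a conforming simplicial mesh of $\Omega$ such that $\Gamma_D$ is a union of faces. Two refinement operations are considered, and both produce conforming meshes.

A \emph{point insertion} selects a subsimplex $S$ of dimension at least one and a point $p$ in its relative interior. Each element containing $S$ is replaced by the simplices obtained by substituting $p$ for one vertex of $S$. If $S$ is an edge, this is the bisection of all elements around $S$.

For a simplex with vertices $X_0,\dots,X_d$ and an integer $m\geqslant1$, put $e_i=(X_i-X_{i-1})/m$, with indices modulo $d+1$. The \emph{Freudenthal triangulation} of $\R^d$ consists of the simplices with vertices
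\[
x,\quad x+e_{\pi(0)},\quad\dots,\quad x+e_{\pi(0)}+\dots+e_{\pi(d-1)},
\]
where $x\in X_0+\sum_i\mathbb Ze_i$ and $\pi$ is a permutation of $\{0,\dots,d\}$. It divides the given simplex into $m^d$ pieces \cite{Bey}. A \emph{red refinement} applies this with $m=2$ to all elements, the vertices being ordered so that the result is conforming. Two neighbouring Freudenthal simplices differ by an exchange of two cyclically consecutive steps $e_i$ and $e_j$. Their vertices opposite the common face are then $a^+=y+e_i$ and $a^-=y+e_j$, where $y$ and $y'=y+e_i+e_j$ are vertices of that face. In particular,
\begin{equation}\label{eq:par}
a^++a^-=y+y'.
\end{equation}

Fix the degree $k\geqslant2$.

\begin{assumption}\label{ass}
The mesh $\T_h$ is the last member of a sequence $\T_0,\T_1,\dots,\T_N$. Each mesh arises from the previous one by a point insertion or, if $k\geqslant3$, by a point insertion or a red refinement. There is $\kappa>0$ such that:
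\begin{enumerate}
\item every element $K$ of every $\T_n$ contains a ball of radius $\kappa h_K$;
\item every face of $\T_0$ that is not in $\Gamma_N$ contains a vertex of $\T_h$ whose barycentric coordinates with respect to this face are all at least $\kappa$.
\end{enumerate}
\end{assumption}

Nothing is assumed about $N$, the grading or the numbers of elements around subsimplices. Newest vertex bisection \cite{Maubach,Stevenson,DGS} proceeds by bisecting all elements around one edge at a time and produces finitely many similarity classes. It therefore generates such a sequence satisfying (1). Condition (2) holds after a fixed number of uniform refinements and persists under further refinement.

An element of one of the meshes $\T_n$ is called a \emph{cell}. The simplices that replace a cell are its \emph{children}. A face of $\T_{n+1}$ that is not a face of $\T_n$ is of one of two kinds. Either it is a proper part of a face $G$ of $\T_n$, and is called a \emph{child} of $G$. Or it separates two children of one cell, and is called an \emph{inner face}. The faces of all the meshes thus form trees. The roots are the faces of $\T_0$ and the inner faces, and the leaves are the faces of $\T_h$.

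Until the end of Section \ref{sec:infsup}, the positive constants $c$ and $C$ depend only on $d$, $k$ and $\kappa$, unless stated otherwise. A cell and each of its faces have comparable diameters. A child produced by an insertion shares a face with its parent, so the ratio of their volumes is bounded below. These ratios are the barycentric coordinates of $p$ in $S$, and they are also the ratios of the measures of the subdivided faces. Hence there is $c_0=c_0(d,\kappa)>0$ such that
\begin{equation}\label{eq:ratio}
c_0\leqslant\frac{|M'|}{|M|}\leqslant1-c_0,\qquad c_0\leqslant\frac{|G'|}{|G|}\leqslant1-c_0
\end{equation}
for every child $M'$ of a cell $M$ and every child $G'$ of a face $G$. For red refinement this is evident.

\subsection{One subdivision of a simplex}

\begin{lemma}\label{lem:local}
Let $M$ be a cell, and let $\mathcal P$ be either $\{M\}$ or the set of its children. Let $w$ be a piecewise $P_{k-1}$ vector field on $\mathcal P$ that is orthogonal to $RM$ in $L^2(M)$. Then there is $\tau\in H(\dv,M;\Sym)$, piecewise $P_k$ on $\mathcal P$, such that
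\[
\tau n=0\ \text{on }\partial M,\qquad\dv\tau=w,\qquad\norm{\tau}_{L^q(M)}\leqslant Ch_M\norm{w}_{L^q(M)}\quad(q=2,\infty).
\]
\end{lemma}
\begin{proof}
Let $\Sigma_0$ be the space of piecewise $P_k$ tensors in $H(\dv,M;\Sym)$ with $\tau n=0$ on $\partial M$. For the existence of $\tau$, it suffices to show that a piecewise $P_{k-1}$ field $v$ with $(\dv\tau,v)_M=0$ for all $\tau\in\Sigma_0$ is a rigid motion.

\textbf{Step 1 shows that $v$ is piecewise rigid.} By \cite[Theorem 2.2]{Hu15}, on any simplex $K$ and for $k\geqslant2$, the divergence maps $\{\tau\in P_k(K;\Sym):\tau n=0\text{ on }\partial K\}$ onto the orthogonal complement of $RM$ in $P_{k-1}(K;\R^d)$. So $v$ is rigid on each member of $\mathcal P$. Integration by parts now gives
\begin{equation}\label{eq:jumps}
\sum_F\int_F\tau n_F\cdot[v]=0\qquad\forall\tau\in\Sigma_0.
\end{equation}
Here $F=K^+\cap K^-$ runs over the inner faces, $n_F$ is the unit normal pointing out of $K^+$, and $[v]=v|_{K^+}-v|_{K^-}$.

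\textbf{Step 2 removes the tangential jumps.} Let $y_1,\dots,y_d$ be the vertices of $F$, and let $a^\pm$ be the remaining vertex of $K^\pm$. For $i\neq j$ put
\[
t=y_j-y_i,\qquad s^\pm=\frac{a^\pm-y_i}{(a^\pm-y_i)\cdot n_F},\qquad\tau|_{K^\pm}=\lambda_{y_i}\lambda_{y_j}\big(t(s^\pm)^T+s^\pm t^T\big),
\]
and $\tau=0$ elsewhere. On $F$ one has $\tau n_F=\lambda_{y_i}\lambda_{y_j}t$ from both sides. On any other face of $K^\pm$, either $\lambda_{y_i}\lambda_{y_j}$ vanishes or both $t$ and $s^\pm$ are tangential. Hence $\tau\in\Sigma_0$, and $\int_F\lambda_{y_i}\lambda_{y_j}\,t\cdot[v]=0$.

This means that the affine function $t\cdot[v]$ vanishes at the midpoint of $z_i$ and $z_j$, where $z_i=(2y_i+\sum_ly_l)/(d+2)$. It is constant along $t$, so it vanishes at $z_i$. As $j$ is arbitrary, $[v](z_i)$ is normal to $F$. The points $z_1,\dots,z_d$ are affinely independent. Therefore $[v]=g_Fn_F$ on $F$, with an affine function $g_F$.

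\textbf{Step 3 removes the normal jumps for a point insertion.} Let $\phi_0,\dots,\phi_d$ be the barycentric coordinates of $M$, numbered so that $S$ is spanned by the vertices $0,\dots,r$. Let $X$ be the tangent space of $S$. The children are
\[
M_i=\big\{x\in M:\ \phi_i(x)/\phi_i(p)\leqslant\phi_l(x)/\phi_l(p)\ \text{for }0\leqslant l\leqslant r\big\},\qquad0\leqslant i\leqslant r,
\]
and the inner faces are $F_{il}=M_i\cap M_l$ with $i<l$. Let $\nu_i$ be the orthogonal projection of $\nabla\phi_i/\phi_i(p)$ onto $X$. The normal of $F_{il}$ projects to a nonzero multiple of $\nu_i-\nu_l$.

Up to a factor, the only linear relation between $\nu_0,\dots,\nu_r$ is $\sum_i\phi_i(p)\nu_i=0$. Its coefficients add up to one, so the $\nu_i$ are the vertices of a nondegenerate simplex in $X$. The matrices $(\nu_i-\nu_l)(\nu_i-\nu_l)^T$ are therefore linearly independent. For each inner face $F$ there is consequently a constant $T\in\Sym$ with range in $X$ such that $n_F^TTn_F=1$ and $n_{F'}^TTn_{F'}=0$ for all other inner faces $F'$.

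For an affine function $\ell$, the tensor $\tau=\lambda_p\,\ell\,T$ is continuous and piecewise quadratic on $M$. On the faces $\{\phi_i=0\}$ with $i\leqslant r$ one has $\lambda_p=0$. The other faces of $M$ contain $S$, so $Tn=0$ there. Hence $\tau\in\Sigma_0$, and \eqref{eq:jumps} reads $\int_F\lambda_p\,\ell\,g_F=0$. The choice $\ell|_F=g_F$ gives $g_F=0$.

\textbf{Step 4 removes the normal jumps for a red refinement.} Here $k\geqslant3$. With the notation of \eqref{eq:par}, put $t=a^+-a^-$. Let $\tau=\lambda_y\lambda_{y'}\,\ell\,tt^T$ on $K^+\cup K^-$ and $\tau=0$ elsewhere. On a face of $K^\pm$ other than $F$, either $\lambda_y\lambda_{y'}$ vanishes, or the face contains $a^\pm$, $y$ and $y'$. In the second case $t$ is tangential by \eqref{eq:par}. So $\tau\in\Sigma_0$. Since $t\cdot n_F\neq0$, the choice $\ell|_F=g_F$ gives $g_F=0$.

In both cases all jumps vanish, and $v\in RM$.

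\textbf{Step 5 proves the bound.} Let $x=B\hat x+b$ map a reference simplex onto $M$. The transformations $\tau=B\hat\tau B^T$, $w=B\hat w$ and $v=B^{-T}\hat v$ preserve the space $\Sigma_0$, the equation $\dv\tau=w$, the product $w\cdot v$ and the rigid motions $v$. They reduce the bound to the reference simplex, with the factor $|B|^2|B^{-1}|\leqslant Ch_M$.

On the reference simplex there are finitely many red patterns. An insertion is determined by $S$ and by $p$, and $p$ ranges over a compact subset of the relative interior of $S$ by \eqref{eq:ratio}. The tensors of Steps 1--3 can be chosen to depend continuously on $p$. The matrix of their pairing with the piecewise $P_{k-1}$ fields has the same rank for all $p$, because its kernel is $RM$. Its pseudo-inverse is thus uniformly bounded.
\end{proof}

\section{The mixed finite element}

This section defines the element and proves its stability. The error estimates follow, and the last subsection treats quadratic stresses on Freudenthal meshes.

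\subsection{The mixed finite element spaces}
The discrete spaces are
\begin{align*}
\Sigma_h&=\{\tau\in\Sigma:\ \tau|_K\in P_k(K;\Sym)\ \ \forall K\in\T_h\},\\
V_h&=\{v\in V:\ v|_K\in P_{k-1}(K;\R^d)\ \ \forall K\in\T_h\}.
\end{align*}
The discrete solution $(\sigma_h,u_h)\in\Sigma_h\times V_h$ satisfies \eqref{eq:problem} for all $(\tau,v)\in\Sigma_h\times V_h$. Note that $\dv\Sigma_h\subset V_h$ and that the spaces are nested under refinement.

Let $\F_h$ and $\F_0$ be the sets of faces of $\T_h$ and $\T_0$ that are not in $\Gamma_N$. On $\Gamma_D$ the jump $[v]$ is the trace of $v$. The mesh-dependent norm is
\[
\norm{v}_{1,h}^2=\sum_{K\in\T_h}\norm{\eps(v)}_{0,K}^2+\sum_{F\in\F_h}h_F^{-1}\norm{[v]}_{0,F}^2.
\]

\begin{remark}
No basis of $\Sigma_h$ is needed for computations. Normal continuity can be imposed by multipliers of degree $k$ on the faces, as in \cite{GWX}. The multipliers need not be unique, but the stress and the displacement are.
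\end{remark}

\subsection{Discrete inf-sup condition}\label{sec:infsup}
The lemmas of this subsection use Assumption \ref{ass} without its condition (2). Fix $v\in V_h$ and define $\xi\in\Sigma_h$ by
\begin{equation}\label{eq:xi}
(\xi,\tau)=(\dv\tau,v)\qquad\forall\tau\in\Sigma_h.
\end{equation}
Extend $\xi$ by zero to $\R^d$. The aim is to prove $\norm{v}_{1,h}\leqslant C\norm{\xi}_0$. For a cell $M$, let $Q_M$ be the $L^2(M)$ projection onto $RM$. The first lemma is a Korn inequality whose constant does not depend on how $M$ has been refined.

\begin{lemma}\label{lem:korn}
For every cell $M$ and $q\in\{1,2\}$,
\[
\norm{v-Q_Mv}_{L^q(M)}\leqslant Ch_M\norm{\xi}_{L^q(M)}.
\]
\end{lemma}
\begin{proof}
For each cell $R\subset M$ define a field $w_R$ supported in $R$. If $R\in\T_h$, put $w_R=v-Q_Rv$. Otherwise put $w_R=Q_{R'}v-Q_Rv$ on each child $R'$ of $R$. Then $v-Q_Mv=\sum_Rw_R$ on $M$. Each $w_R$ is orthogonal to $RM$ and satisfies $(w_R,v)=\norm{w_R}_0^2$.

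Lemma \ref{lem:local} provides $\tau_R$ with $\dv\tau_R=w_R$. Its extension by zero belongs to $\Sigma_h$. With the conjugate exponent $q'$, it follows from \eqref{eq:xi} that
\[
\norm{w_R}_0^2=(\xi,\tau_R)\leqslant Ch_R\norm{\xi}_{L^q(R)}\norm{w_R}_{L^{q'}(R)}.
\]
The equivalence of norms for piecewise polynomials gives $\norm{w_R}_{L^q(R)}\leqslant Ch_R\norm{\xi}_{L^q(R)}$.

The cells lying $i$ generations below $M$ have disjoint interiors. By \eqref{eq:ratio}, their diameters are at most $C(1-c_0)^{i/d}h_M$. Their total contribution is therefore at most $C(1-c_0)^{i/d}h_M\norm{\xi}_{L^q(M)}$, and the sum over $i$ converges.
\end{proof}

Let $M'\subset M$ be cells of comparable diameter. Since $Q_{M'}v-Q_Mv=Q_{M'}(v-Q_Mv)$, the case $q=1$ gives
\begin{equation}\label{eq:near}
\norm{Q_{M'}v-Q_Mv}_{L^\infty(M')}\leqslant Ch_M^{1-d}\norm{\xi}_{L^1(M)}.
\end{equation}
If $M'\in\T_h$, an inverse inequality gives the same bound for $\norm{v-Q_Mv}_{L^\infty(M')}$.

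Now let $G$ be a face of one of the meshes $\T_n$ that is not in $\Gamma_N$. Let $M_G^+$ and $M_G^-$ be the elements adjacent to $G$ in the first mesh that has $G$ as a face. If $G\subset\Gamma_D$, all terms involving $M_G^-$ are omitted. Define
\[
J_G=Q_{M_G^+}v-Q_{M_G^-}v,\qquad j(G)=\norm{J_G}_{L^\infty(G)},\qquad m(G)=h_G^{-d}\norm{\xi}_{L^1(B_G)}.
\]
Here $B_G$ is a ball of radius $Ch_G$ that contains $M_G^\pm$ and, if they exist, their parents.

\begin{definition}
A face $G$ is \emph{$\delta$-resolved} if it contains a vertex of $\T_h$ whose barycentric coordinates with respect to $G$ are all at least $\delta>0$.
\end{definition}

\begin{lemma}\label{lem:faces}
The following estimates hold.
\begin{enumerate}
\item If $F\in\F_h$, then $\norm{[v]}_{L^\infty(F)}\leqslant j(F)+Ch_Fm(F)$.
\item If $G'$ is a child of $G$, then $j(G')\leqslant j(G)+Ch_Gm(G)$.
\item If $G$ is an inner face, then $j(G)\leqslant Ch_Gm(G)$.
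\item If $G$ is $\delta$-resolved, then $j(G)\leqslant C_\delta h_G^{1-d}\norm{\xi}_{L^1(M_G^+\cup M_G^-)}\leqslant C_\delta h_Gm(G)$, where $C_\delta$ depends also on $\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first three estimates follow from \eqref{eq:near} and the sentence after it. For (1), compare the elements of $\T_h$ at $F$ with $M_F^\pm$. For (2), compare $M_{G'}^\pm$ with $M_G^\pm$. For (3), compare $M_G^\pm$ with their common parent. In each case the two cells are nested and have comparable diameters.

For (4), let $\omega=M_G^+\cup M_G^-$. On $M_G^\pm$, let $b$ be the minimum of the $d$ barycentric coordinates that belong to the vertices of $G$, and put $b=0$ outside $\omega$. This function is continuous and vanishes on all faces of $M_G^\pm$ except $G$. Let $\beta$ be its piecewise linear nodal interpolant on $\T_h$. Since $M_G^\pm$ are unions of elements, $\beta$ also vanishes on those faces and outside $\omega$. Shape regularity gives
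\[
0\leqslant\beta\leqslant1,\qquad|\nabla\beta|\leqslant Ch_G^{-1}.
\]
At the resolving vertex, $\beta\geqslant\delta$. Hence $\beta\geqslant\delta/2$ on a $(d-1)$-dimensional ball in $G$ of radius $c\delta h_G$.

Let $n$ be the unit normal of $G$ pointing out of $M_G^+$, and put
\[
\tau=\beta\big(J_Gn^T+nJ_G^T-(J_G\cdot n)nn^T\big).
\]
This tensor is continuous and piecewise quadratic, belongs to $\Sigma_h$, and satisfies $\tau n=\beta J_G$. A rigid motion is determined by its values on $G$, so
\[
\norm{\tau}_{L^\infty}+h_G\norm{\dv\tau}_{L^\infty}\leqslant Cj(G).
\]
Let $\bar v=Q_{M_G^\pm}v$ on $M_G^\pm$. Integration by parts, \eqref{eq:xi} and Lemma \ref{lem:korn} yield
\[
\int_G\beta|J_G|^2=(\dv\tau,\bar v)_\omega=(\xi,\tau)-(\dv\tau,v-\bar v)_\omega\leqslant Cj(G)\norm{\xi}_{L^1(\omega)}.
\]
Since $J_G$ is affine, the left-hand side is at least $c_\delta h_G^{d-1}j(G)^2$. This proves (4).
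\end{proof}

By Lemma \ref{lem:faces}, the jump on a face of $\T_h$ can be estimated by climbing its tree up to a resolved face or a root. The number of steps is not bounded. The next lemma shows that long climbs are rare. It is purely geometric. Put
\[
\rho(G)=|G|^{1/(d-1)},\qquad s=d-\tfrac52,
\]
so that $\rho(G)$ is comparable to $h_G$.

\begin{lemma}\label{lem:count}
There is $\delta=\delta(d,\kappa)>0$ with the following property. Let $G$ be a face that is not $\delta$-resolved. Let $\mathcal D(G)$ be the set of leaves $F\subset G$ such that no face on the path from $F$ to $G$ is $\delta$-resolved. Then $G$ contains a leaf $F$ with $\rho(F)\geqslant c\rho(G)$, and
\begin{equation}\label{eq:count}
\sum_{F\in\mathcal D(G)}\rho(F)^s\leqslant C\rho(G)^s.
\end{equation}
\end{lemma}
\begin{proof}
Let $\theta\in(0,1)$ be fixed below. Until then, $c$ and $C$ are independent of $\theta$. Let $\mathcal S$ be the set of maximal descendants $G'$ of $G$ with $\rho(G')\leqslant\theta\rho(G)$. They have disjoint interiors, and $\rho(G')\geqslant c\theta\rho(G)$ by \eqref{eq:ratio}.

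\textbf{Step 1 locates the members of $\mathcal S$.} Let $\psi_1,\dots,\psi_d$ be the barycentric coordinates of $G$, and let $G'\in\mathcal S$. The vertices of $G'$ are vertices of $\T_h$, so each of them satisfies $\psi_i<\delta$ for some $i$. The face $G'$ contains a $(d-1)$-dimensional ball of radius $c\theta h_G$. If $\delta$ is a sufficiently small multiple of $\theta$, then $G'$ does not fit into a strip $\{0\leqslant\psi_i<\delta\}$. Hence two different indices $i$ and $l$ occur. Since $h_{G'}\leqslant C\theta h_G$,
\[
G'\subset\{x\in G:\ \psi_i(x)\leqslant C\theta,\ \psi_l(x)\leqslant C\theta\}.
\]
For $d=2$ and small $\theta$ this set is empty, so $\mathcal S=\emptyset$. For $d\geqslant3$ its measure is at most $C\theta^2|G|$. Thus $\mathcal S$ has at most $C\theta^{3-d}$ members, and
\[
\sum_{G'\in\mathcal S}|G'|\leqslant C\theta^2|G|,\qquad\sum_{G'\in\mathcal S}\rho(G')^s\leqslant C\theta^{3-d+s}\rho(G)^s=C\theta^{1/2}\rho(G)^s.
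\]
Fix $\theta$ so that these two sums are at most $|G|/2$ and $\rho(G)^s/2$. This also fixes $\delta$.

\textbf{Step 2 concludes by induction.} The members of $\mathcal S$ do not cover $G$. The leaves in $G$ that lie in none of them satisfy $\rho(F)>\theta\rho(G)$, which proves the first claim. There are at most $\theta^{1-d}$ such leaves, and they contribute at most $C_1\rho(G)^s$ to \eqref{eq:count}, with $C_1=C_1(d,\theta)$.

Every other member of $\mathcal D(G)$ belongs to $\mathcal D(G')$ for some $G'\in\mathcal S$ that is not $\delta$-resolved. Suppose that \eqref{eq:count} holds with the constant $2C_1$ for these $G'$. Then the sum for $G$ is at most $C_1\rho(G)^s+2C_1\rho(G)^s/2=2C_1\rho(G)^s$. Induction on the height of the subtree below $G$ proves \eqref{eq:count}.
\end{proof}

\begin{thm}[Stability]\label{thm:main}
Let $d\geqslant2$ and $k\geqslant2$. Under Assumption \ref{ass},
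\begin{equation}\label{eq:infsup}
\norm{v}_{1,h}\leqslant C\sup_{0\neq\tau\in\Sigma_h}\frac{(\dv\tau,v)}{\norm{\tau}_0}\qquad\forall v\in V_h,
\end{equation}
where $C$ depends only on $d$, $k$ and $\kappa$.

Condition (2) of Assumption \ref{ass} may be replaced by the hypothesis that \eqref{eq:infsup} holds on $\T_0$ with some constant $C_0$. Then $C$ depends also on $C_0$.
\end{thm}
\begin{proof}
The supremum equals $\norm{\xi}_0$. An inverse inequality and Lemma \ref{lem:korn} give
\[
\norm{\eps(v)}_{0,K}\leqslant Ch_K^{-1}\norm{v-Q_Kv}_{0,K}\leqslant C\norm{\xi}_{0,K}\qquad\forall K\in\T_h.
\]
It remains to bound the jumps. Let $\delta$ be as in Lemma \ref{lem:count}.

\textbf{Step 1 follows each face up its tree.} For $F\in\F_h$, let $F=G_0\subset G_1\subset\dots\subset G_n$ be the chain of ancestors that ends at the first face that is $\delta$-resolved or a root. Put $a(G)=\rho(G)m(G)+j(G)$ if $G\in\F_0$, and $a(G)=\rho(G)m(G)$ otherwise. Lemma \ref{lem:faces} gives
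\[
\norm{[v]}_{L^\infty(F)}\leqslant C\sum_{i=0}^na(G_i).
\]
By \eqref{eq:ratio}, $\sum_i(\rho(F)/\rho(G_i))^{1/2}\leqslant C$. The Cauchy-Schwarz inequality therefore yields
\begin{equation}\label{eq:chain}
h_F^{-1}\norm{[v]}_{0,F}^2\leqslant C\rho(F)^{d-2}\norm{[v]}_{L^\infty(F)}^2\leqslant C\sum_{i=0}^n\rho(F)^s\rho(G_i)^{1/2}a(G_i)^2.
\end{equation}

\textbf{Step 2 exchanges the order of summation.} Let $\mathcal G$ be the set of faces that occur in some chain, and let $G\in\mathcal G$. If the chain of $F$ contains $G$, then either $F=G$, or $F\in\mathcal D(G')$ for a child $G'$ of $G$ that is not $\delta$-resolved. A face has a bounded number of children, all of comparable size. By \eqref{eq:count}, the sum of $\rho(F)^s$ over these $F$ is at most $C\rho(G)^s$. Summing \eqref{eq:chain} over $F$ gives
\begin{equation}\label{eq:hardy}
\sum_{F\in\F_h}h_F^{-1}\norm{[v]}_{0,F}^2\leqslant C\sum_{G\in\mathcal G}\rho(G)^dm(G)^2+C\sum_{G\in\F_0}h_G^{d-2}j(G)^2.
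\end{equation}

\textbf{Step 3 bounds the first sum.} Each $G\in\mathcal G$ is a leaf or has a child that is not $\delta$-resolved. By Lemma \ref{lem:count}, it contains a leaf $F_G$ with $\rho(F_G)\geqslant c\rho(G)$. Let $K_G\in\T_h$ be an element adjacent to $F_G$. Then $|K_G|\geqslant c\rho(G)^d$. By \eqref{eq:ratio}, a leaf has only boundedly many ancestors of comparable size, so each element is $K_G$ for boundedly many $G$.

Let $\xi^*$ be the Hardy-Littlewood maximal function of $|\xi|$. For $x\in K_G$, the ball $B_G$ lies in a ball of radius $Ch_G$ centred at $x$. Hence $m(G)\leqslant C\xi^*(x)$. The maximal operator is bounded on $L^2(\R^d)$ \cite[Chapter I]{Stein}, and so
\[
\sum_{G\in\mathcal G}\rho(G)^dm(G)^2\leqslant C\sum_{G\in\mathcal G}\int_{K_G}(\xi^*)^2\leqslant C\norm{\xi}_0^2.
\]

\textbf{Step 4 bounds the second sum.} Under condition (2), every $G\in\F_0$ is $\kappa$-resolved. Lemma \ref{lem:faces}(4) and the Cauchy-Schwarz inequality give $h_G^{d-2}j(G)^2\leqslant C\norm{\xi}_{0,M_G^+\cup M_G^-}^2$. The cells $M_G^\pm$ are elements of $\T_0$, and each has $d+1$ faces. So the sum is at most $C\norm{\xi}_0^2$.

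Suppose instead that \eqref{eq:infsup} holds on $\T_0$. Let $v_0=Q_Mv$ on each $M\in\T_0$. Every discrete stress $\tau$ on $\T_0$ belongs to $\Sigma_h$. An inverse inequality on $\T_0$ and Lemma \ref{lem:korn} with $q=2$ give
\[
(\dv\tau,v_0)=(\xi,\tau)-(\dv\tau,v-v_0)\leqslant C\norm{\xi}_0\norm{\tau}_0.
\]
Since $[v_0]=J_G$ on $G\in\F_0$, it follows that
\[
\sum_{G\in\F_0}h_G^{d-2}j(G)^2\leqslant C\sum_{G\in\F_0}h_G^{-1}\norm{[v_0]}_{0,G}^2\leqslant CC_0^2\norm{\xi}_0^2.
\]
In both cases \eqref{eq:hardy} proves \eqref{eq:infsup}.
\end{proof}

\subsection{Error estimates}
From now on, constants may also depend on $\Omega$, $\Gamma_D$ and $A$. Let $\Pi_h$ be the $L^2$ projection onto $V_h$. Let $h_{\T}$ be the piecewise constant mesh size and $h$ its maximum, and put
\[
\osc(f)=\norm{h_{\T}(f-\Pi_hf)}_0.
\]
Averaging at the Lagrange nodes, with zero values on $\Gamma_D$, maps each $v\in V_h$ to a field $Ev\in H^1_D$ with
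\begin{equation}\label{eq:avg}
\norm{h_{\T}^{-1}(v-Ev)}_0+\norm{\eps(Ev)}_0\leqslant C\norm{v}_{1,h},
\end{equation}
see \cite{KP,Brenner}. Korn's inequality then gives $\norm{v}_0\leqslant C\norm{v}_{1,h}$.

By duality, \eqref{eq:infsup} states that for each linear functional $L$ on $V_h$ there is $\tau\in\Sigma_h$ with
\begin{equation}\label{eq:dual}
(\dv\tau,v)=L(v)\quad\forall v\in V_h,\qquad\norm{\tau}_0\leqslant C\sup_{0\neq v\in V_h}\frac{L(v)}{\norm{v}_{1,h}}.
\end{equation}
Taking $L=(g,\cdot)$ with $g\in V_h$ gives $\dv\tau=g$ and $\norm{\tau}_{H(\dv)}\leqslant C\norm{g}_0$. This is the usual inf-sup condition,
\[
\inf_{0\neq v\in V_h}\sup_{0\neq\tau\in\Sigma_h}\frac{(\dv\tau,v)}{\norm{\tau}_{H(\dv)}\norm{v}_0}\geqslant c>0.
\]
In particular, the discrete problem has a unique solution \cite{BBF}.

\begin{thm}[Quasi-optimality]\label{thm:quasi}
Under the hypotheses of Theorem \ref{thm:main}, $\dv\sigma_h=\Pi_hf$ and
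\[
\norm{\sigma-\sigma_h}_0+\norm{\Pi_hu-u_h}_{1,h}\leqslant C\Big(\min_{\tau\in\Sigma_h}\norm{\sigma-\tau}_0+\osc(f)\Big).
\]
For the isotropic tensor \eqref{eq:iso}, the constant is independent of $\lambda_L$.
\end{thm}
\begin{proof}
The first identity holds because $\dv\Sigma_h\subset V_h$.

\textbf{Step 1 equilibrates an arbitrary approximation.} Let $\tau\in\Sigma_h$ and $\zeta=\sigma-\tau$. On each $K\in\T_h$, test $\dv\zeta$ with the product of the interior bubble of $K$ and $\Pi_h\dv\zeta$. Integration by parts and an inverse inequality give
\[
\norm{h_{\T}\dv\zeta}_0\leqslant C\big(\norm{\zeta}_0+\osc(f)\big).
\]
For $v\in V_h$, it then follows from \eqref{eq:avg} that
\[
(\dv\zeta,v)=-(\zeta,\eps(Ev))+(\dv\zeta,v-Ev)\leqslant C\big(\norm{\zeta}_0+\osc(f)\big)\norm{v}_{1,h}.
\]
Adding to $\tau$ the tensor from \eqref{eq:dual} with $L=(\dv\zeta,\cdot)$ produces $\tau^*\in\Sigma_h$ with
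\[
\dv\tau^*=\Pi_hf,\qquad\norm{\sigma-\tau^*}_0\leqslant C\big(\norm{\sigma-\tau}_0+\osc(f)\big).
\]

\textbf{Step 2 estimates the stress.} The tensor $\eta=\sigma_h-\tau^*$ is divergence-free. Hence $(A\eta,\eta)=(A(\sigma-\tau^*),\eta)$, and $\norm{\eta}_0\leqslant C\norm{\sigma-\tau^*}_0$.

For \eqref{eq:iso}, the tensor $A$ is bounded by $1/(2\mu_L)$, and $2\mu_L(A\eta,\eta)\geqslant\norm{\eta^D}_0^2$, where $\eta^D$ is the trace-free part of $\eta$. So it suffices to bound $\tr\eta$ by $\eta^D$. If $\Gamma_N=\emptyset$, testing with $I$ shows that $\tr\sigma$ and $\tr\sigma_h$ have mean zero. In that case, subtract a constant multiple of $I$ from $\tau^*$ so that $\tr\tau^*$ has mean zero too. This does not increase $\norm{\sigma-\tau^*}_0$.

Whether or not $\Gamma_N$ is empty, there is now $w\in H^1_D$ with $\dv w=\tr\eta$ and $\norm{w}_1\leqslant C\norm{\tr\eta}_0$. The identity $0=(\eta,\eps(w))=(\eta^D,\eps(w))+\frac1d\norm{\tr\eta}_0^2$ gives $\norm{\tr\eta}_0\leqslant C\norm{\eta^D}_0$.

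\textbf{Step 3 estimates the displacement.} For all $\tau\in\Sigma_h$ one has $(\dv\tau,\Pi_hu-u_h)=-(A(\sigma-\sigma_h),\tau)$. Theorem \ref{thm:main} gives $\norm{\Pi_hu-u_h}_{1,h}\leqslant C\norm{\sigma-\sigma_h}_0$.
\end{proof}

\begin{thm}[Error estimates]
Let the hypotheses of Theorem \ref{thm:main} hold, and let $\sigma\in H^r(\Omega;\Sym)$ for an integer $1\leqslant r\leqslant k+1$. If $\Gamma_N\neq\emptyset$, suppose also that $r>d/2$. Then
\[
\norm{\sigma-\sigma_h}_0+\norm{\Pi_hu-u_h}_{1,h}\leqslant C\Big(\sum_{K\in\T_h}h_K^{2r}|\sigma|_{r,K}^2\Big)^{1/2}.
\]
If $r=k+1$ and $u\in H^k(\Omega;\R^d)$, then
\[
\norm{\sigma-\sigma_h}_{H(\dv)}+\norm{u-u_h}_0\leqslant Ch^k\big(\norm{\sigma}_{k+1}+\norm{u}_k\big).
\]
\end{thm}
\begin{proof}
If $\Gamma_N=\emptyset$, choose $\tau$ in Theorem \ref{thm:quasi} as the Scott-Zhang interpolant \cite{SZ} of $\sigma$. Otherwise choose the Lagrange interpolant, which inherits the condition $\tau n=0$ on each face in $\Gamma_N$. Since $f=\dv\sigma$, one also has $h_K\norm{f-\Pi_hf}_{0,K}\leqslant Ch_K^r|\sigma|_{r,K}$. This proves the first estimate. The second follows from the first, from $\dv\sigma_h=\Pi_hf$ and from the approximation properties of $\Pi_h$.
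\end{proof}

\subsection{Quadratic stresses on Freudenthal meshes}
Repeated red refinement of one simplex, with the inherited ordering of the vertices, gives its Freudenthal subdivisions with $m=2^n$. The next theorem shows that red refinements cannot be admitted in Assumption \ref{ass} when $k=2$. In particular, shape regularity alone does not imply \eqref{eq:infsup} for quadratic stresses in any dimension.

\begin{thm}\label{thm:red}
Let $\Omega$ be a simplex in $\R^d$, $d\geqslant2$, let $\T_h$ be its Freudenthal subdivision into $m^d$ simplices, and let $k=2$. For all large $m$ there is a nonzero $v\in V_h$ with
\[
(\dv\tau,v)\leqslant Ch\norm{\tau}_0\norm{v}_{1,h}\qquad\forall\tau\in\Sigma_h.
\]
\end{thm}
\begin{proof}
An affine map changes only the constants. One may therefore assume that $e_i\cdot e_j$ is a fixed multiple of $\delta_{ij}-1/(d+1)$, so that every permutation of $e_0,\dots,e_d$ is an isometry. The oriented edges of the Freudenthal triangulation run from $x$ to $x+e_U$, where $e_U=\sum_{i\in U}e_i$ and $U$ is a nonempty proper subset of $\{0,\dots,d\}$. Reversing an edge replaces $U$ by its complement.

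\textbf{Step 1 defines a periodic field.} Let $z$ be the lowest order N\'ed\'elec field on $\R^d$ whose integral along such an edge is $d+1-2|U|$. It is piecewise rigid and of size $O(h^{-1})$. In the notation of \eqref{eq:par}, its integrals from $y$ to $a^+$, $a^-$ and $y'$ are $d-1$, $d-1$ and $d-3$. If $z(y)$ had the same value on both sides of the face, the third number would be the sum of the first two. So $z$ jumps across every face $F$. By periodicity and scaling, $\norm{[z]}_{0,F}^2\geqslant ch^{d-3}$.

\textbf{Step 2 shows that local quadratic stresses do not detect $z$.} Let $x$ and $x'$ be equal vertices or the ends of an edge $x'=x+e_U$. Consider $\tau=\lambda_x\lambda_{x'}T$, where $T$ is symmetric and piecewise constant on the elements containing $x$ and $x'$, with continuous normal components across the faces containing both.

The permutations that preserve $U$ (all permutations if $x=x'$) act as isometries fixing $x$ and $x'$. They preserve the mesh and $z$. Hence $T$ can be averaged over this group without changing $(\dv\tau,z)$. The group contains the reflection $R$ in each face through $x$ and $x'$. After averaging, the two values of $T$ at such a face are $T^+$ and $RT^+R$. Normal continuity forces $T^+n$ to be parallel to $n$, and then $RT^+R=T^+$. So $T$ is constant.

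The point reflection about $(x+x')/2$ now preserves the mesh and $\tau$. It exchanges each index set with its complement, and so turns $z$ into $-z$. Therefore $(\dv\tau,z)=0$.

\textbf{Step 3 localizes $z$.} Fix a smooth function $\chi$ with compact support in $\Omega$ that equals one on a ball. Let $v$ be the N\'ed\'elec field whose edge integrals are those of $z$ multiplied by the value of $\chi$ at the midpoint of the edge. By Step 1, $\norm{v}_{1,h}\geqslant ch^{-2}$.

Expanding $\tau\in\Sigma_h$ in the Bernstein basis writes it as a sum of terms $\tau_{xx'}=\lambda_x\lambda_{x'}T_{xx'}$, with $\sum\norm{\tau_{xx'}}_0^2\leqslant C\norm{\tau}_0^2$. For large $m$, the field $v$ vanishes on the support of every term whose support meets $\partial\Omega$. Each of the other terms has the form considered in Step 2, and $v-\chi(x)z=O(1)$ on its support. Hence $|(\dv\tau_{xx'},v)|\leqslant Ch^{d/2-1}\norm{\tau_{xx'}}_0$. Summing over the $O(h^{-d})$ terms gives
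\[
(\dv\tau,v)\leqslant Ch^{-1}\norm{\tau}_0\leqslant Ch\norm{\tau}_0\norm{v}_{1,h}.\qedhere
\]
\end{proof}

\section{Conclusions}
On meshes refined by bisection or other point insertions, quadratic symmetric stresses suffice for a stable, locking-free and optimally convergent conforming method in every dimension. The mesh may be arbitrarily graded, the spaces are nested, and stability passes from an initial mesh to all its shape-regular refinements of this kind. With red refinement, degree three suffices in every dimension and is necessary for the stability \eqref{eq:infsup}, among the degrees $k\geqslant2$.

Two questions are not settled here. The first is the case $k=1$ on bisection meshes, for which the tensors of Lemma \ref{lem:local} are not available. The second is whether some degree independent of $d$ is stable on all shape-regular meshes, without a refinement history.

\begin{thebibliography}{99}
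\bibitem{AC} S. Adams and B. Cockburn, A mixed finite element method for elasticity in three dimensions, J. Sci. Comput. 25 (2005).
\bibitem{AAW} D. N. Arnold, G. Awanou and R. Winther, Finite elements for symmetric tensors in three dimensions, Math. Comp. 77 (2008).
\bibitem{AW} D. N. Arnold and R. Winther, Mixed finite elements for elasticity, Numer. Math. 92 (2002).
\bibitem{Bey} J. Bey, Simplicial grid refinement: on Freudenthal's algorithm and the optimal number of congruence classes, Numer. Math. 85 (2000).
\bibitem{BBF} D. Boffi, F. Brezzi and M. Fortin, Mixed Finite Element Methods and Applications, Springer, 2013.
\bibitem{dBJ} C. de Boor and R.-Q. Jia, A sharp upper bound on the approximation order of smooth bivariate pp functions, J. Approx. Theory 72 (1993).
\bibitem{Brenner} S. C. Brenner, Korn's inequalities for piecewise $H^1$ vector fields, Math. Comp. 73 (2004).
\bibitem{CH22} L. Chen and X. Huang, Finite elements for div- and divdiv-conforming symmetric tensors in arbitrary dimension, SIAM J. Numer. Anal. 60 (2022).
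\bibitem{CH25} L. Chen and X. Huang, Hybridizable symmetric stress elements on the barycentric refinement in arbitrary dimensions, arXiv:2501.02691.
\bibitem{CGGH} S. H. Christiansen, J. Gopalakrishnan, J. Guzm\'an and K. Hu, A discrete elasticity complex on three-dimensional Alfeld splits, Numer. Math. 156 (2024).
\bibitem{DGS} L. Diening, L. Gehring and J. Storn, Adaptive mesh refinement for arbitrary initial triangulations, Found. Comput. Math. (2025).
\bibitem{GGGN} S. Gong, J. Gopalakrishnan, J. Guzm\'an and M. Neilan, Discrete elasticity exact sequences on Worsey-Farin splits, ESAIM Math. Model. Numer. Anal. 57 (2023).
\bibitem{GWX} S. Gong, S. Wu and J. Xu, New hybridized mixed methods for linear elasticity and optimal multilevel solvers, Numer. Math. 141 (2019).
\bibitem{GGL} J. Gopalakrishnan, J. Guzm\'an and J. J. Lee, The Johnson-K\v{r}\'{\i}\v{z}ek-Mercier elasticity element in higher dimensions, J. Numer. Math. (2025).
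\bibitem{GH} J. Guzm\'an and X. Huang, Low-regularity finite element elasticity complexes with hybridizable stresses on tetrahedral Alfeld splits, arXiv:2607.01933.
\bibitem{Hu15} J. Hu, Finite element approximations of symmetric tensors on simplicial grids in $\R^n$: the higher order case, J. Comput. Math. 33 (2015).
\bibitem{HLTZ} J. Hu, T. Lin, S. Tian and M. Zhang, Symmetric Taylor-Hood elements for the linear stress gradient problem, arXiv:2608.22730.
\bibitem{HM} J. Hu and R. Ma, Partial relaxation of $C^0$ vertex continuity of stresses of conforming mixed finite elements for the elasticity problem, Comput. Methods Appl. Math. 21 (2021).
\bibitem{HMS23} J. Hu, R. Ma and Y. Sun, A new mixed finite element for the linear elasticity problem in 3D, arXiv:2303.05805.
\bibitem{HMS24} J. Hu, R. Ma and Y. Sun, Lower order mixed elements for the linear elasticity problem in 2D and 3D, arXiv:2410.09517.
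\bibitem{HZ15} J. Hu and S. Zhang, A family of symmetric mixed finite elements for linear elasticity on tetrahedral grids, Sci. China Math. 58 (2015).
\bibitem{HZ16} J. Hu and S. Zhang, Finite element approximations of symmetric tensors on simplicial grids in $\R^n$: the lower order case, Math. Models Methods Appl. Sci. 26 (2016).
\bibitem{HZZZ} X. Huang, C. Zhang, Y. Zhou and Y. Zhu, New low-order mixed finite element methods for linear elasticity, Adv. Comput. Math. 50 (2024).
\bibitem{JM} C. Johnson and B. Mercier, Some equilibrium finite element methods for two-dimensional elasticity problems, Numer. Math. 30 (1978).
\bibitem{KP} O. A. Karakashian and F. Pascal, A posteriori error estimates for a discontinuous Galerkin approximation of second-order elliptic problems, SIAM J. Numer. Anal. 41 (2003).
\bibitem{KZ} P. Koskela and X. Zhong, Hardy's inequality and the boundary size, Proc. Amer. Math. Soc. 131 (2003).
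\bibitem{LS} P. L. Lederer and R. Stenberg, Energy norm analysis of exactly symmetric mixed finite elements for linear elasticity, Math. Comp. 92 (2023).
\bibitem{Maubach} J. M. Maubach, Local bisection refinement for $n$-simplicial grids generated by reflection, SIAM J. Sci. Comput. 16 (1995).
\bibitem{SZ} L. R. Scott and S. Zhang, Finite element interpolation of nonsmooth functions satisfying boundary conditions, Math. Comp. 54 (1990).
\bibitem{Stein} E. M. Stein, Singular Integrals and Differentiability Properties of Functions, Princeton University Press, 1970.
\bibitem{Stevenson} R. Stevenson, The completion of locally refined simplicial partitions created by bisection, Math. Comp. 77 (2008).
\end{thebibliography}

\end{document}
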